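\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The best constant for the maximal Riesz transform]{The best constant on $L^p$, $1<p<\infty$, for the maximal Riesz transform in terms of the Riesz transform in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

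\begin{document}

\begin{abstract}
For every $1<p<\infty$ we prove that the best constant in the inequality $\|R_j^*f\|_{L^p(\R^d)}\le C\|R_jf\|_{L^p(\R^d)}$ is exactly $p/(p-1)$ as soon as $d$ exceeds a fixed power of $p/(p-1)$. For $p\ge2$ no condition on $d$ is needed. For $p$ near $1$ a polynomial condition is necessary: the best constant is strictly larger when $d<c(p-1)^{-2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

For $j=1,\dots,d$ and $t>0$ the truncated Riesz transform on $\R^d$ is the operator $R_j^tf=K_j^t*f$, where
\[
K_j^t(x)=c_d\frac{x_j}{|x|^{d+1}}\one_{|x|>t},\qquad c_d=\Gamma\big(\tfrac{d+1}2\big)\pi^{-\frac{d+1}2}.
\]
Its limit as $t\to0^+$ is the Riesz transform $R_jf$, and $R_j^*f=\sup_{t>0}|R_j^tf|$ is the maximal Riesz transform. Mateu and Verdera \cite[Theorem 1]{MV} discovered that the limit controls the supremum:
\begin{equation}\label{eq:MV}
\|R_j^*f\|_{L^p(\R^d)}\le C_{p,d}\|R_jf\|_{L^p(\R^d)},\qquad 1<p<\infty.
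\end{equation}
From now on $C_{p,d}$ is the smallest constant in \eqref{eq:MV}, and $p'=p/(p-1)$.

The first bound independent of the dimension, $C_{2,d}\le2\cdot10^8$, is due to Kucharski and Wr\'obel \cite[Theorem 1.1]{KW}. Liu, Melentijevi\'c and Zhu \cite{LMZ} improved it to $C_{p,d}\le(2+1/\sqrt2)^{2/p}$ for $p\ge2$ and $d\ge2$. The range $1<p<2$ was reached by Kucharski, Wr\'obel and Zienkiewicz \cite{KWZ}, whose dimension-free bound is of order $(p-1)^{-5/2}$ as $p\to1$. Other proofs of a dimension-free bound are given in \cite{KK} and \cite{CLSY}. These results do not identify the constant. We compute it for each $p$ in all but finitely many dimensions.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Assume that $1<p<2$ and $d\ge(p')^C$, or that $2\le p<\infty$ and $d\ge1$. Then
\[
\|R_j^*f\|_{L^p(\R^d)}\le\frac p{p-1}\,\|R_jf\|_{L^p(\R^d)},\qquad f\in L^p(\R^d),
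\]
and the constant is optimal. In other words, $C_{p,d}=p'$.
\end{theorem}

\begin{remark}
The case $p\ge2$, which replaces $2\cdot10^8$ by $2$, follows quickly from one pointwise inequality between kernels. The substance of the theorem is the case $p<2$.
\end{remark}

\begin{remark}
The theorem gives an equality in finite dimensions, not only a limit. The centered Hardy--Littlewood maximal operator over balls behaves differently. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW} proved that its $L^p$ norm tends to $p'$ as $d\to\infty$, but exceeds $p'$ for every $d\ge2$.
\end{remark}

For $p$ near $1$ the assumption on the dimension cannot be dropped.

\begin{theorem}\label{thm:low}
There is a universal constant $c>0$ such that for $d\ge1$ and $1<p\le1+d^{-3/2}$ we have
\[
C_{p,d}\ge c\,d^{-3/2}(p-1)^{-2}.
\]
\end{theorem}

Thus, if $d_0(p)$ is the least positive integer such that $C_{p,d}=p'$ for all $d\ge d_0(p)$, then
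\[
c\,(p')^{2/3}\le d_0(p)\le(p')^C,\qquad 1<p<2,
\]
with universal $c,C>0$. We do not determine the exact order of $d_0(p)$, nor the value of $C_{p,d}$ for $d<d_0(p)$.

Let us describe the proof of Theorem \ref{thm:main}. We start from the factorization $R_j^t=M^tR_j$ of \cite{KW}, in which $M^t$ is convolution with a probability density $b_t$ computed in \cite{LMZ}. We linearize the supremum and pass to a dual inequality, Theorem \ref{thm:dual}. Its proof rests on two properties of $b_t$. The first, obtained from an identity of Rellich type, is that $b_t*b_s\le b_t+b_s$. Through the classical $TT^*$ argument of Kolmogorov, Seliverstov and Plessner, this controls all terms which are quadratic in the dual function. The second is that $M^t$ differs by an operator of norm $O(\exp(-d^{c}))$ from a \emph{positive} average of the heat semigroup, to which Rota's dilation \cite{Rota}, \cite[Chapter IV]{Stein} applies. Comparison with Gaussians was used to find limits of maximal norms by Ciccone and Wr\'obel \cite{CW}.

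Neither property suffices alone. We split the support of the dual function into a sparse part and a dense part. On the sparse part the quadratic terms dominate and the first property applies. On the dense part the martingale inequality holds with a deficit, which absorbs the error of the Gaussian approximation. The optimality of $p'$ follows from the martingale construction of \cite{CHMNW}; see also \cite{Madrid}.

\section{Notation and Preliminaries}

We write $\|\cdot\|_p$ for the norm in $L^p=L^p(\R^d)$, $v_d$ for the volume of the unit ball, $\langle x\rangle=\max(1,|x|)$, and $\phi_t(x)=t^{-d}\phi(x/t)$. The letters $c,C$ denote positive universal constants, and $X\asymp Y$ means $cY\le X\le CY$. Pointwise statements hold almost everywhere.

The symbol $\lesssim$ is reserved for the case $p<2$. Whenever it appears, $q=p'\ge4$ and $d$ exceeds a suitable universal constant, and
\[
X\lesssim Y\quad\text{means}\quad X\le\exp\big((q\log d)^C\big)\,Y .
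\]
Here $X$ may be negative. So factors like $(qd)^{q}$ are ignored, but factors like $2^d$ are not.

Let $h$ be the centered Gaussian density with covariance $(d-1)^{-1}I$, so that $h_t*h_s=h_{\sqrt{t^2+s^2}}$. Put $\alpha=1/(8q)$ and
\[
\chi=v_d^{-1}\one_{|x|\le1},\quad \beta=v_d^{-1}\langle x\rangle^{-d-1/2},\quad \beta^+=\langle x\rangle^{1/4}\beta,\quad \omega=1+\big||x|-1\big|^{-2\alpha}.
\]
The functions $\beta,\beta^+$ have integrals at most $Cd$. They change by at most a universal factor under translations of length at most $2/d$ and under dilations by $t\in[1,1+1/d]$. Every radial nonincreasing $\phi\ge0$ satisfies $\phi\le e\phi_t$ for such $t$. Stirling's formula gives $c_dv_d\asymp d^{-1/2}$ and $v_dh(x)\asymp d^{-1/2}e^{(d-1)(1-|x|^2)/2}$. Hence
\begin{equation}\label{eq:gauss}
\chi\lesssim h,\qquad\text{and}\qquad h_u(x)\lesssim u^{1/2}\beta(x)\quad\text{if }|x|\ge1\text{ or }u\ge2 .
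\end{equation}

\begin{lemma}\label{lem:conv}
Let $0<t\le s$. There are probability measures $\varpi$ and $\varpi_{t,s}$ such that
\[
\beta*\beta\lesssim\beta,\qquad \beta^+\lesssim\chi*\varpi,\qquad \beta_s\one_{|x|\ge2s}+\beta_t*\beta_s\lesssim\chi_t*\chi_s*\varpi_{t,s}.
\]
\end{lemma}

\begin{proof}
If $\phi\ge0$ is radial and nonincreasing and $|x|=R$, then
\begin{equation}\label{eq:radial}
e^{-3}\int_{R\le|y|\le(1+3/d)R}\phi\ \le\ v_dR^d\phi(x)\ \le\ 2\int_{|y|\ge R/2}\phi .
\end{equation}
We have $\beta*\beta\lesssim v_d^{-1}$ and $\int_{|y|\ge R/2}\beta*\beta\lesssim R^{-1/2}$, so the first claim follows.

For $R\ge1$ let $R'=(R^2(1-1/d)^{-2}-1)^{1/2}$, and let $y,y'$ be independent with densities $\chi,\chi_{R'}$. With probability at least $cd^{-1/2}$ we have $|y|\ge1-1/d$, $|y'|\ge(1-1/d)R'$ and $0\le y\cdot y'\le|y||y'|/d$. In that case $R\le|y+y'|\le(1+3/d)R$. So \eqref{eq:radial} gives $\chi_R\lesssim\chi*\chi_{R'}$. Since $\beta^+/\|\beta^+\|_1$ is an average of the $\chi_R$, $R\ge1$, we obtain the second claim, and with it the bound for $\beta_t*\beta_s$. Finally, for $R\ge2s$ two applications give $\chi_R\lesssim\chi_s*\chi_t*\chi_{R''}$ for some $R''$. The function $\beta_s\one_{|x|\ge2s}$ is at most $\|\beta\|_1$ times an average of these $\chi_R$.
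\end{proof}

\begin{lemma}\label{lem:local}
For every ball $Q$ of radius $r\le1/d$,
\[
\frac1{|Q|}\int_Q\omega^{2q}\lesssim\min\big(r^{-1/2},\inf_Q\omega^{2q}\big).
\]
Consequently, $(\omega\beta)_t*(\omega\beta)_s\lesssim\beta_t*\beta_s$ for $s/(2d)\le t\le s$.
\end{lemma}

\begin{proof}
Up to a factor $4^q$, the function $\omega^{2q}$ equals $1+||x|-1|^{-1/2}$. The first claim is clear if $Q$ is at distance at least $r$ from the unit sphere. Otherwise $||x|-1|\le3r$ on $Q$. Along chords of $Q$ parallel to the position vector of its center, $|x|$ has derivative at least $1/2$. Each chord therefore contributes at most $Cr^{1/2}$, and the average is $\lesssim r^{-1/2}v_{d-1}/v_d\lesssim r^{-1/2}$. For the second claim, average the integrand over balls of radius $t/d$ and use the Cauchy--Schwarz inequality on each ball.
\end{proof}

We also need the deficit in Young's inequality. For $y,s\ge0$,
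\begin{equation}\label{eq:young}
\cY(y,s):=\frac{s^q}q+\frac{y^q}p-sy^{q-1}=(q-1)\int_y^s(s-r)r^{q-2}\,dr\gtrsim(y-s)^2(y+s)^{q-2}.
\end{equation}

\section{The factorization kernel and a dual inequality}

By \cite[Corollary 3.3]{KW} we have $R_j^t=M^tR_j$ and $C_{p,d}=\|M^*\|_{p\to p}$, where $M^tf=b_t*f$ and $M^*f=\sup_{t>0}|M^tf|$. Inserting Poisson's integral for the Bessel function into \cite[(3.1)]{KW} gives
\begin{equation}\label{eq:mult}
1-\widehat b(\xi)=\frac2\pi\int_0^1(1-s^2)^{\frac{d-1}2}\,\frac{\sin(2\pi|\xi|s)}s\,ds ,
\end{equation}
where $\widehat b(\xi)=\int b(x)e^{-2\pi ix\cdot\xi}dx$. By \cite[Theorem 2]{LMZ}, $b$ is the probability density
\begin{equation}\label{eq:b}
b(x)=c_d^2v_d\langle x\rangle^{-d-1}\sum_{n\ge0}\mathsf a_n\min(|x|,|x|^{-1})^{2n},\qquad \mathsf a_n=\frac{(\frac12)_n(\frac{d+1}2)_n}{n!\,(\frac d2+1)_n}.
\end{equation}
These facts hold for all $d\ge1$; see \cite{LMZ} and \cite[Propositions 2.1 and 2.2]{KKW}. By Stirling's formula, $\mathsf a_n\asymp\sqrt{d/(n(n+d))}$ for $n\ge1$.

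\begin{lemma}\label{lem:holder}
We have $\beta\one_{|x|\le2}\lesssim b\lesssim\omega\beta$, and $b(x)-b(z)\lesssim|x-z|^\alpha\omega(x)\beta(x)$ for $x,z\in\R^d$.
\end{lemma}

\begin{proof}
The term $n=0$ of \eqref{eq:b} gives the lower bound. Let $D=\min(||x|-1|/2,1/d)$, so that $D^{-2\alpha}\lesssim\omega(x)$. Since $\mathsf a_n\lesssim1/n$, we have $b(x)\lesssim\beta(x)\log(1/D)\lesssim\beta(x)D^{-\alpha}$, and $|\nabla b|\lesssim\beta(x)/D$ within distance $D$ of $x$. Use the first bound if $|x-z|>D$ and the second otherwise.
\end{proof}

The next lemma contains the first main property of $b$.

\begin{lemma}\label{lem:G}
Let $G_{t,s}=b_t+b_s-b_t*b_s$. In every dimension $G_{t,s}(x)=0$ for $|x|>t+s$, and
\begin{equation}\label{eq:G}
G_{t,s}\ge(c_dv_d)^2\min(t/s,s/t)\,\chi_t*\chi_s\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:onesided}
b_t*b_s-b_s\lesssim(t/s)\,\beta_s,\qquad t\le s .
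\end{equation}
\end{lemma}

\begin{proof}
Regard $\R^d$ as the boundary of the upper half-space in $\R^{d+1}$, and let $\mathbf e$ be the vertical unit vector. Fix $x\in\R^d$. The fields $U(X)=X/|X|^{d+1}$ and $V(X)=U(X-x)$ are gradients of harmonic functions. Hence
\[
\mathbf J=(U\cdot\mathbf e)V+(V\cdot\mathbf e)U-(U\cdot V)\mathbf e
\]
is divergence free in $\{X\cdot\mathbf e>0,\ |X|>t,\ |X-x|>s\}$, and it decays like $|X|^{-2d}$. Its outward normal component equals $U\cdot V$ on $\R^d$. It equals $-t^{-d}V\cdot\mathbf e$ where $|X|=t$, and $-s^{-d}U\cdot\mathbf e$ where $|X-x|=s$. Comparing Fourier transforms, we see that
\[
b_t*b_s(x)=-\sum_{j=1}^dK_j^t*K_j^s(x)=c_d^2\int_{z\in\R^d,\ |z|>t,\ |z-x|>s}U\cdot V\,dz .
\]
The divergence theorem therefore gives $b_t*b_s=J_{t,s}+J_{s,t}$, where
\[
J_{t,s}(x)=c_d^2\,t^{-d}\int_{|X|=t,\ X\cdot\mathbf e>0,\ |X-x|>s}\frac{X\cdot\mathbf e}{|X-x|^{d+1}}\,dS(X).
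\]
Vertical projection maps $(X\cdot\mathbf e)\,dS$ to $t\,dz$, so $J_{t,s}\le c_d^2v_d\,ts^{-d-1}$. Letting $s\to0$ in the identity we find $b_t=J_{t,0}$.

Thus $G_{t,s}=(J_{t,0}-J_{t,s})+(J_{s,0}-J_{s,t})$ is an integral over the upper boundary of the convex set $\{|X|\le t,\ |X-x|\le s\}$. This boundary is a graph over $\{z\in\R^d:|z|\le t,\ |z-x|\le s\}$. After projection the integrand is at least $c_d^2(ts)^{-d}\min(t/s,s/t)$. This proves the first two assertions.

Finally, $b_t*b_s-b_s\le J_{t,s}\le\min(c_d^2v_d\,ts^{-d-1},b_t)$. For $|x|\le(1+1/d)s$ the first bound gives \eqref{eq:onesided}. For larger $|x|$ we use $b_t(x)\lesssim v_d^{-1}t|x|^{-d-1}$, which follows from \eqref{eq:b}.
\end{proof}

For the second property we introduce the probability densities
\[
\nu_t(u)=\frac{2t}{\pi u\sqrt{u^2-t^2}}\one_{u>t}
\]
on $(0,\infty)$, and we put $\varepsilon=\exp(-d^{1/7}/q^2)$.

\begin{lemma}\label{lem:approx}
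There is a probability density $\mu$ with $\frac12\nu_1\le\mu\le2\nu_1$ such that $\tilde b=\int_1^\infty h_u\,\mu(u)\,du$ satisfies
\[
\Big\|\sup_{1\le t\le2}|(b_t-\tilde b_t)*f|\Big\|_r\lesssim\varepsilon\|f\|_r,\qquad r\in\{p,q\}.
\]
\end{lemma}

\begin{proof}
Let $n=(d-1)/2$, $N=\lfloor d^{1/7}\rfloor$ and $\lambda=\pi|\xi|/\sqrt n$, so that $\widehat{h_u}(\xi)=e^{-u^2\lambda^2}$. By \eqref{eq:mult},
\[
1-\widehat b(\xi)=\frac1\pi\int_0^\infty(1-y/n)_+^n\sin(2\lambda\sqrt y)\,\frac{dy}y .
\]
On the other hand,
\[
\int_0^\infty(1-e^{-u^2\lambda^2})\nu_t(u)\,du=\operatorname{erf}(t\lambda)=\frac1\pi\int_0^\infty e^{-y/t^2}\sin(2\lambda\sqrt y)\,\frac{dy}y ,
\]
as one checks by differentiating in $\lambda$.

Expand $e^y(1-y/n)^n=1+\sum_{i\ge2}\gamma_iy^i$ for complex $|y|<n$. Since $|(1-z)e^z|\le e^{|z|^2/2}$, Cauchy's estimate on $|y|=\sqrt n$ gives $|\gamma_i|\le2n^{-i/2}$. Let $P$ be a polynomial of degree at most $N$, with norms taken on $[0,\frac14]$. Markov's inequality $\|P'\|_\infty\le8N^2\|P\|_\infty$ implies
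\[
\Big|\sum_{i\ge2}\gamma_iP^{(i)}(0)\Big|\le CN^4n^{-1}\|P\|_\infty\le CN^6n^{-1}\|P\|_1 .
\]
By the Hahn--Banach theorem there is a real function $\varphi$ on $[0,\frac14]$ with $\|\varphi\|_\infty\le Cd^{-1/7}$, whose moments of orders $0$ and $1$ vanish and whose moment of order $i$ is $i!\gamma_i$ for $2\le i\le N$. Define
\[
\mu=\nu_1+\int_0^{1/4}\varphi(s)\,\nu_{(1-s)^{-1/2}}\,ds .
\]
Then $\int\mu=1$. As $\int_1^2\nu_t(u)\,dt\le Cu^{-2}\one_{u>1}\le C\nu_1(u)$, we have $\frac12\nu_1\le\mu\le2\nu_1$ for large $d$.

Treating $y\le\sqrt n/2$ and $y>\sqrt n/2$ separately, we get
\[
\Big|e^y(1-y/n)_+^n-1-\sum_{i=2}^N\gamma_iy^i\Big|\le2(2y/\sqrt n)^{N+1},\qquad y>0 .
\]
Consequently,
\begin{align*}
\big|\widehat b(\xi)-\widehat{\tilde b}(\xi)\big|&\le\int_0^\infty\Big|e^y(1-y/n)_+^n-1-\int_0^{1/4}\varphi(s)e^{sy}ds\Big|\,e^{-y}\frac{dy}y\\
&\le2\,N!\,(2/\sqrt n)^{N+1}+\sum_{i>N}4^{-i}\le2^{-N}.
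\end{align*}
Let $E^t$ be convolution with $b_t-\tilde b_t$. Interpolation with $L^1$ and $L^\infty$ gives $\|E^t\|_{r\to r}\le2^{1-2N/q}$. Next, $M^t=-\sum_jR_j^tR_j$, the operator $t\partial_tR_j^t$ is convolution with a measure of variation at most $dc_dv_d$, and $\|R_j\|_{r\to r}\le Cq$ by \cite{IM}. Also $\|t\partial_t\tilde b_t\|_1\le2d$. Hence $\|\partial_tE^tf\|_r\lesssim\|f\|_r$ for $1\le t\le2$ and Schwartz $f$. It remains to integrate
\[
\sup_{1\le t\le2}|E^tf|^r\le|E^1f|^r+r\int_1^2|E^tf|^{r-1}|\partial_tE^tf|\,dt
\]
and to use H\"older's inequality and $(r-1)/r\ge1/q$.
\end{proof}

We now linearize $M^*$. Let $A\subset\R^d$ be a bounded measurable set, and let $t\colon A\to(0,\infty)$ be a measurable function with finitely many values. Put
\[
T(x,z)=b_{t(x)}(x-z),\quad Tf(x)=\int T(x,z)f(z)\,dz,\quad T^\top g(z)=\int_AT(x,z)g(x)\,dx .
\]
Define $\tilde T$ in the same way from $\tilde b$. By Lemma \ref{lem:G},
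\begin{equation}\label{eq:Gxy}
G(x,y):=T(x,y)+T(y,x)-\int T(x,z)T(y,z)\,dz\ge0,\qquad x,y\in A .
\end{equation}
The heart of the paper is the following statement, proved in Section \ref{sec:dual}. It is modelled on the dual form of Doob's inequality, see \cite{Garsia}. For $a_0=0$ it gives $\|T^\top g\|_q\le q\|g\|_q$.

\begin{theorem}\label{thm:dual}
There is a universal constant $C_0$ such that the following holds for $q=p'\ge4$ and $d\ge q^{C_0}$. For every constant $a_0\ge0$ and every bounded measurable $g\colon A\to[0,\infty)$,
\[
\cD:=\int_A\Big(\frac{(qg)^q}q+\frac{(a_0+T^\top g)^q}p\Big)-\int_{\R^d}\big((a_0+T^\top g)^q-a_0^q\big)\ge0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:dual}]
Let $f\ge0$ be bounded, compactly supported and nonzero. Let $u$ be the maximum of $f$ and of finitely many functions $M^tf$. For $\lambda>0$ take $A=\{u>\lambda\}$, and choose $t(\cdot)$ so that $Tf=u$ wherever $u>f$. We claim that
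\begin{equation}\label{eq:level}
\int_{u>\lambda}\Big(\int_\lambda^us^{p-2}(s-f)\,ds-u^p\ell(f/u)\Big)dx\le0
\end{equation}
in two cases. In the first, $p=2$, $d$ is arbitrary and $\ell=0$. In the second, $p$ and $d$ are as in Theorem \ref{thm:dual} and $\ell=\ell_p$, where
\[
\ell_p(\tau)=\frac{(p'\tau)^p-1-p(p'\tau-1)}{p^2}\one_{p'\tau<1}=\frac1{pp'}\int_0^1\Big(1-\frac{p'\tau}s\Big)_+\,ps^{p-1}ds .
\]

In the first case let $g=(u-f)\one_A$ and $f_\lambda=(f-\lambda)\one_A$. Since $f_\lambda\ge f-\lambda$ on $\R^d$, we have $Tf_\lambda-f_\lambda\ge g$ wherever $g>0$. By \eqref{eq:Gxy}, $\|T^\top g-g\|_2\le\|g\|_2$. Hence $\|g\|_2^2\le\int(T^\top g-g)f_\lambda\le\|g\|_2\|f_\lambda\|_2$. So $\|g\|_2^2\le\|f_\lambda\|_2^2$, which is \eqref{eq:level}.

In the second case put $\bar u=u/q$, $\bar\lambda=\lambda/q$ and
\[
qg=\bar u^{p-1},\quad a_0=\bar\lambda^{p-1},\quad \vartheta=\min\big(1,p(1-f/u)\big),\quad y=a_0+T^\top(\vartheta g).
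\]
Apply Theorem \ref{thm:dual} on subsets of $A$ whose indicators converge weak$^*$ to $\vartheta\one_A$. The corresponding functions $a_0+T^\top g$ converge pointwise to $y$, so dominated convergence gives
\begin{equation}\label{eq:frac}
\int_{A^c}(y^q-a_0^q)+\int_A(1-\vartheta/p)y^q\le\int_A\big(\bar\lambda^p+\vartheta\bar u^p/q\big).
\end{equation}
Off $A$ we have $f\le\lambda=qa_0^{q-1}$, whence $(y-a_0)f\le y^q-a_0^q$. On $A$ we have $1-\vartheta/p=\max(1/q,f/u)$, so Young's inequality gives $yf\le(1-\vartheta/p)y^q+\frac1pf\min(f,\bar u)^{p-1}$. Also $\int(y-a_0)f=\int_A\vartheta g\,Tf=\int_A\vartheta\bar u^p$. Combining these facts with \eqref{eq:frac}, we obtain
\[
\int_A\Big(\frac{\vartheta\bar u^p-f\min(f,\bar u)^{p-1}}p-\bar\lambda^{p-1}(\bar\lambda-f)\Big)\le0 .
\]
The fraction equals $\bar u^{p-1}(\bar u-f)-p\bar u^p\ell_p(f/u)$. Multiplication by $q^p/p$ yields \eqref{eq:level}.

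Now let $r\ge p$. Integrate \eqref{eq:level} against $d(\lambda^{r-p})$, or let $\lambda\to0$ if $r=p$. This gives
\[
\int u^r\Big(\frac1r-\frac{f/u}{r-1}-\ell(f/u)\Big)\le0 .
\]
Suppose that $\ell\le\ell_r$. Since $\frac1r-\frac\tau{r-1}-\ell_r(\tau)\ge r^{-2}(1-(r'\tau)^r)$ for $\tau\ge0$, it follows that $\|u\|_r\le r'\|f\|_r$, and so $C_{r,d}\le r'$. In the first case this covers all $r\ge2$. In the second it covers $p\le r\le2$. Indeed, the integral formula shows that $\ell_p$ is nondecreasing in $p\in(1,2]$: the factor $1/(pp')$ increases, $(1-p'\tau/s)_+$ is nondecreasing in $p$ and in $s$, and the probability measures $ps^{p-1}ds$ increase stochastically. Taking $q=\max(4,r')$ proves the upper bound in Theorem \ref{thm:main}.

For the lower bound we repeat the argument of \cite[Section 3]{CHMNW}. Let $\epsilon_n$ be the Rademacher functions of $x_1$, and fix $m$. If $w$ is bounded and supported in $[0,1]^d$, then in $L^p$ we have $M^tw\to w$ as $t\to0$, and $M^t(w\epsilon_n)\to0$ as $n\to\infty$. So we can choose $t_0,n_1,t_1,\dots,n_m,t_m$ successively with the following property. For $J\subset\{1,\dots,m\}$ and $w_J=\one_{[0,1]^d}\prod_{i\in J}\epsilon_{n_i}$, the function $M^{t_k}w_J$ is as close as we wish to $w_J$ if $J\subset\{1,\dots,k\}$, and to $0$ otherwise. On the span of the $w_J$, the operators $M^{t_k}$ thus approximate the conditional expectations of a dyadic filtration of length $m$. Hence $\|M^*\|_{p\to p}$ is at least the norm of the dyadic maximal operator, which is $p'$.
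\end{proof}

\section{Proof of Theorem \ref{thm:dual}}\label{sec:dual}

We sort the points of $A$ by scale. For $k,l\in\Z$ let
\[
r_k=(1+1/d)^{-k},\quad \rho_{kl}=r_{|k-l|},\quad A_k=\{x\in A:r_k\le t(x)<r_{k-1}\},
\]
\[
F_k=T^\top(g\one_{A_k}),\qquad W_k=a_0+\sum_{l\le k}F_l .
\]
On $A_k$ put $\psi=|qg-W_k|$ and $\gamma=g+\psi$, so that $W_k\le q\gamma$ and $\gamma\le2\psi+W_k$ there. Let
\[
H_k(z)=\int_{A_k}(\omega\beta)_{t(x)}(z-x)g(x)\,dx,\quad \Xi_k=\sum_{l\le k}\rho_{kl}^{\alpha/2}H_l,\quad \Lambda_k(x,z)=\Big\langle\frac{x-z}{r_k}\Big\rangle^{\alpha}.
\]
Define $H_k^+\ge H_k$ like $H_k$, with $\beta^+$ in place of $\beta$. By Lemma \ref{lem:holder} we have $F_k\lesssim H_k$ and, for $l\le k$,
\begin{equation}\label{eq:osc}
\max\big(F_l(x)-F_l(z),\,W_l(x)-W_l(z)\big)\lesssim\rho_{kl}^{\alpha/2}\Lambda_k(x,z)\,\Xi_k(x).
\end{equation}

All errors will be measured by two quantities. For $x\in A_k$ and $y\in A_l$ with $l\le k$ let
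\[
\kappa(x,y)=\kappa(y,x)=\min\big(G(x,y),\beta_{r_l}(x-y)\big)\one_{\rho_{kl}\ge1/d}.
\]
For $\cP\subset A\times A$ let $S(\cP)=\iint_{\cP}\kappa(x,y)\min(g(x),g(y))^q\,dx\,dy$. The two quantities are
\[
S=S(A\times A)\qquad\text{and}\qquad Y=\int_A\psi^q ,
\]
and both are finite. We also set, for $l\le k$,
\begin{gather*}
S_{kl}=\iint_{A_k\times A_l}\beta_{r_l}(x-y)\min(g(x),g(y))^q,\qquad S^*_{kl}=\iint_{A_k\times A_l}\beta_{r_l}(x-y)\max(\gamma(x),\gamma(y))^q,\\
Z_k=\int_{A_k}\psi^q+\|H_k^+\|_q^q+\int\Xi_k^2(W_k+\Xi_k)^{q-2}+\sum_{l\le k}\rho_{kl}^{1/2}S_{kl}^* .
\end{gather*}

\begin{lemma}\label{lem:apriori}
We have $\sum_k\big(S_{kk}+\|H_k^+\|_q^q\big)\lesssim S$ and $\sum_kZ_k\lesssim S+Y$.
\end{lemma}

\begin{proof}
For $l\le k$ there is a probability measure $\varpi$ such that
\[
\beta_{r_l}(x-y)\lesssim\kappa(x,y)+\chi_{r_k}*\chi_{r_l}*\varpi(x-y),\qquad x\in A_k,\ y\in A_l .
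\]
Indeed, if $|x-y|\ge2r_l$ this is Lemma \ref{lem:conv}. The same lemma applies if $\rho_{kl}<1/d$, since then $\beta_{r_l}\lesssim\beta_{r_k}*\beta_{r_l}$. In the remaining case $\beta_{r_l}(x-y)\lesssim T(y,x)\le G(x,y)+b_{t(x)}*b_{t(y)}(x-y)$, and we use Lemmas \ref{lem:holder}, \ref{lem:local} and \ref{lem:conv}.

Integrate this bound over $E_k\times E_l$, where $E_k=A_k\cap\{g>\lambda\}$. The last term contributes at most $\|\chi_{r_k}*\one_{E_k}\|_2^2+\|\chi_{r_l}*\one_{E_l}\|_2^2$. Moreover, $\chi_{r_k}*\chi_{r_k}(x-y)\lesssim\kappa(x,y)$ on $A_k\times A_k$, by \eqref{eq:G} and Lemma \ref{lem:conv}. Integrating against $d(\lambda^q)$ and summing, we get
\begin{equation}\label{eq:Skl}
\sum_k\sum_{l\le k}\rho_{kl}^{1/2}S_{kl}\lesssim S .
\end{equation}

By Lemma \ref{lem:local} and Minkowski's inequality, the $L^q$ average of $H_k^+$ over a ball of radius $r_k/d$ is $\lesssim$ the value of $\beta^+_{r_k}*(g\one_{A_k})$ at its center. So Lemma \ref{lem:conv} gives $\|H_k^+\|_q\lesssim\|\chi_{r_k}*(g\one_{A_k})\|_q$. Next, numbers $s_i\in[0,1]$, $i\in\Z$, satisfy $(\sum2^is_i)^q\lesssim\sum2^{iq}s_i^3$. Indeed, if the right side is $\lambda^q$, then $s_i\le\min(1,(2^{-i}\lambda)^{4/3})$. With $E_{ki}=A_k\cap\{2^{i-1}<g\le2^i\}$ we conclude that
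\begin{equation}\label{eq:cube}
\|H_k^+\|_q^q\lesssim\sum_i2^{iq}\int(\chi_{r_k}*\one_{E_{ki}})^3 .
\end{equation}
Replacing the cube by the square and using $\chi*\chi\lesssim\beta$, we find $\|H_k^+\|_q^q\lesssim S_{kk}$. This proves the first claim. Since $(W_k-W_l)^q\le(k-l)^{q}\sum_{l<i\le k}F_i^q$, it also gives
\begin{equation}\label{eq:sums}
\sum_k\|\Xi_k\|_q^q+\sum_k\sum_{l\le k}\rho_{kl}^{\alpha/2}\|W_k-W_l\|_q^q\lesssim S .
\end{equation}

For $x\in A_k$ and $y\in A_l$ with $l\le k$, \eqref{eq:osc} shows that
\[
|g(x)-g(y)|\lesssim\psi(x)+\psi(y)+(W_k-W_l)(x)+\Lambda_l(x,y)\big(\Xi_l(x)+\Xi_l(y)\big).
\]
Therefore $S_{kl}^*\lesssim S_{kl}+\int_{A_k\cup A_l}\psi^q+\|W_k-W_l\|_q^q+\|\Xi_l\|_q^q$. By \eqref{eq:Skl} and \eqref{eq:sums}, $\sum_k\sum_{l\le k}\rho_{kl}^{1/2}S_{kl}^*\lesssim S+Y$.

It remains to bound $\sum_k\int\Xi_k^2W_k^{q-2}$. We have $\Xi_k^2\lesssim\sum_{l\le k}\rho_{kl}^{\alpha/2}H_l^2$ and $H_l^2W_k^{q-2}\lesssim H_l^2W_l^{q-2}+H_l^q+(W_k-W_l)^q$. By \eqref{eq:sums} it suffices to bound $\sum_l\int H_l^2W_l^{q-2}$. For $y\in A_l$, \eqref{eq:osc} gives $W_l(z)\lesssim\gamma(y)+\Lambda_l(z,y)\Xi_l(z)$. Insert this into the integral defining one factor $H_l(z)$. By Lemmas \ref{lem:local} and \ref{lem:conv},
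\[
\int H_l^2W_l^{q-2}\lesssim S_{ll}^*+\int(H_l^+)^2\,\Xi_l^{q-2},
\]
and the sum of the right side over $l$ is $\lesssim S+Y$.
\end{proof}

Now we split $A$ into a dense part $A'$ and a sparse part $A''$. We write $H_k''$ for the function $H_k^+$ built from $g\one_{A''}$.

\begin{lemma}\label{lem:split}
For $e^{-\sqrt d}\le\delta\le1$ there is a partition $A=A'\cup A''$ such that
\[
\int_{A'}g^q\lesssim\delta^{-2}S\qquad\text{and}\qquad\sum_k\|H_k''\|_q^q\lesssim\delta S .
\]
\end{lemma}

\begin{proof}
It suffices to split every set $E$ of finite measure as $E'\cup E''$ so that
\[
|E'|\lesssim\delta^{-2}\mathcal I,\qquad\int(\chi*\one_{E''})^3\lesssim\delta\,\mathcal I,\qquad\text{where }\mathcal I=\int_E\beta*\one_E .
\]
Indeed, we then apply this at scale $r_k$ to each $E_{ki}$, put $\{g=0\}$ into $A''$, and use \eqref{eq:cube} for $g\one_{A''}$ together with $\sum_kS_{kk}\lesssim S$.

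Let $\phi=h_{1/\sqrt3}$ and $D=\phi*\phi*\one_E$. Write $D^2$ as a double integral over $y,y'\in E$. The pairs with $|y-y'|<1$ contribute at most $\int_{|x|<1}h_{2/\sqrt3}\le e^{-cd}\le\delta^2/2$. By \eqref{eq:gauss}, the contribution of the other pairs has integral $\lesssim\mathcal I$. So $\zeta=D\one_{D>\delta}$ satisfies $\|\zeta\|_2^2\lesssim\mathcal I$, and $E'=E\cap\{D>\delta\}$ has the required measure.

On $E''=E\setminus E'$ we have $\phi*\phi*\one_{E''}\le\delta$. By Schur's test, $\int_{E''}|\phi*f|^2\le\delta\|f\|_2^2$ for all $f\in L^2$. The same holds for translates of $E''$, so $w=\chi*\one_{E''}$ satisfies $\int w\,(\phi*\zeta)^2\le\delta\|\zeta\|_2^2$. By \eqref{eq:gauss}, $w\lesssim h*\one_E=\phi*D\le\delta+\phi*\zeta$. Hence $w^3\lesssim\delta w^2+w\,(\phi*\zeta)^2$. Since $\int w^2\lesssim\mathcal I$, the proof is complete.
\end{proof}

Let $L\ge1$ be an integer, $0<\theta\le1/2$, and $\delta$ as in Lemma \ref{lem:split}. These parameters are chosen at the end, and \emph{no implied constant depends on them}. Divide $\Z$ into consecutive blocks $I=\{k_0,\dots,k_0+L-1\}$ and put
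\[
Z_I=\sum_{k\in I}Z_k,\qquad\cB_I=\sum_{k\in I}\rho_{kk_0}^{\alpha}Z_k .
\]
Averaging over the $L$ possible divisions, we find one for which
\begin{equation}\label{eq:offset}
\sum_I\cB_I\lesssim L^{-1}(S+Y).
\end{equation}
For a block $I$ of this division we write
\[
B=\bigcup_{k\in I}A_k,\quad a=W_{k_0-1},\quad P=\sum_{k\in I}F_k,\quad U=\psi\one_B+\sum_{k\in I}(\Xi_k+H_k^+).
\]
Then $P\lesssim U$. On $B$ we have $a\le q\gamma$ and $|qg-a|\le\psi+P\lesssim U$. Also
\begin{equation}\label{eq:U}
\int U^q+\int P^2(a+P)^{q-2}\lesssim L^qZ_I .
\end{equation}
In each block we move the points of $B$ with $a<g$ into $A'$. At these points $g\lesssim U$, so after this change
\begin{equation}\label{eq:split}
\int_{A'}g^q\lesssim L^q\delta^{-2}(S+Y),\qquad\sum_k\|H_k''\|_q^q\lesssim\delta S .
\end{equation}
Let $B'=B\cap A'$, $B''=B\cap A''$, $P'=T^\top(g\one_{B'})$, $P''=P-P'$ and $V=\sum_{k\in I}H_k''$. With $\eta=\varepsilon^{1/(8q)}$, the error allowed in the block is
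\[
\cE_I=\cB_I+L^q\theta Z_I+L^q\theta^{-2q^2}\sum_{k\in I}\|H_k''\|_q^q+L^{2q}\eta\Big(Z_I+\int_{B'}g^q\Big).
\]
Since $\theta^{-q}U^{q-1}V\le\theta U^q+\theta^{-2q^2}V^q$, it follows from \eqref{eq:U} that
\begin{equation}\label{eq:small}
\theta\int P^2(a+P)^{q-2}+\theta^{-q}\int U^{q-1}V\lesssim\cE_I .
\end{equation}
Finally, define
\[
\cD_I=\int_B\Big(\frac{(qg)^q}q+\frac{(a+P)^q}p\Big)-\int\big((a+P)^q-a^q\big),
\]
and let $\cD_I'$ be the same expression with $B',P'$ in place of $B,P$. The second integrals telescope and $a+P\le a_0+T^\top g$, so $\cD\ge\sum_I\cD_I$.

The next lemma says that $a$ is nearly constant at the scales of the block.

\begin{lemma}\label{lem:bdry}
With $\Delta=a(z)-a(x)$ we have
\begin{gather}
\int_B\gamma^{q-1}(Ta-a)_++\int_B\int(T+\tilde T)(x,z)\,\Delta^2\big(\gamma(x)+|\Delta|\big)^{q-2}dz\,dx\lesssim\cB_I,\label{eq:bdry1}\\
\int_{B'}\gamma^{q-1}|Ta-\tilde Ta|\lesssim\cE_I .\label{eq:bdry2}
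\end{gather}
\end{lemma}

\begin{proof}
Let $k\in I$. By \eqref{eq:onesided}, the part of the first integral over $A_k$ is $\lesssim\sum_{l<k_0}\rho_{kl}S_{kl}^*\le\rho_{kk_0}^{1/2}Z_k$.

By Lemma \ref{lem:local} and Minkowski's inequality, the $L^{2q}$ average of $\Xi_k$ over a ball of radius $r_k/d$ is $\lesssim$ its infimum on that ball. Let $\Pi=\beta_{r_k}+\tilde b_{r_{k-1}}$. For $x\in A_k$ we have $\tilde T(x,z)\le e\Pi(x-z)$. Using the Cauchy--Schwarz inequality on such balls for the kernel $T$, we get
\begin{equation}\label{eq:replace}
\int(T+\tilde T)(x,z)\Lambda_k^q\,\Xi_k(z)^i\,dz\lesssim\int\Pi(x-z)\Lambda_k^q\,\Xi_k(z)^i\,dz,\qquad0\le i\le q .
\end{equation}
Note that $\int\Pi(x-z)\Lambda_k^{2q}\,dz\lesssim1$. By \eqref{eq:osc},
\[
|\Delta|\lesssim\rho_{kk_0}^{\alpha/2}\Lambda_k\big(\Xi_k(x)+\Xi_k(z)\big),\qquad\gamma(x)\lesssim\psi(x)+\min\big(W_k(x),\,W_k(z)+\Lambda_k\Xi_k(x)\big).
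\]
Use the first bound, then \eqref{eq:replace}, and then the second bound. With $\Theta=\Xi_k^2(W_k+\Xi_k)^{q-2}$, the part of the double integral over $A_k$ is
\[
\lesssim\rho_{kk_0}^\alpha\int_{A_k}\int\Pi(x-z)\Lambda_k^{2q}\big(\psi(x)^q+\Theta(x)+\Theta(z)\big)\,dz\,dx\lesssim\rho_{kk_0}^\alpha Z_k .
\]
This proves \eqref{eq:bdry1}.

The operator $T-\tilde T$ annihilates constants. So for $l<k_0$ the norm of $(T-\tilde T)F_l$ in $L^q(A_k)$ is $\lesssim\rho_{kl}^{\alpha/2}\|\Xi_k\|_q$, by \eqref{eq:osc} and \eqref{eq:replace}. By Lemma \ref{lem:approx} it is also $\lesssim\varepsilon\|F_l\|_q\lesssim\varepsilon\rho_{kl}^{-\alpha/2}\|\Xi_k\|_q$. Hence it is $\lesssim\varepsilon^{1/4}\rho_{kl}^{\alpha/4}\|\Xi_k\|_q$. Summation gives $\int_B|Ta-\tilde Ta|^q\lesssim\varepsilon^{q/4}Z_I$, and \eqref{eq:bdry2} follows from H\"older's inequality.
\end{proof}

We shall use Lemma \ref{lem:bdry} together with Taylor's formula in the form
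\begin{equation}\label{eq:taylor}
g(x)\big|a(z)^{q-1}-a(x)^{q-1}-(q-1)a(x)^{q-2}\Delta\big|\lesssim\Delta^2\big(\gamma(x)+|\Delta|\big)^{q-2},\qquad x\in B .
\end{equation}
We treat the dense part first.

\begin{lemma}\label{lem:dense}
There is $\Sigma_I'\ge0$ such that
\[
\Sigma_I'-\cD_I'\lesssim\cE_I,\qquad S(B'\times B')\lesssim\Sigma_I',\qquad\int_{B'}\psi^q\lesssim\Sigma_I'+\cE_I+\sum_{k\in I}\|H_k\|_q^q .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: passing to Gaussians.} For $k\in I$ let $F_k'=T^\top(g\one_{B'\cap A_k})$ and $\tilde F_k=\tilde T^\top(g\one_{B'\cap A_k})$. Let $\tilde P=\sum_{k\in I}\tilde F_k$. By Lemma \ref{lem:approx} and duality,
\begin{equation}\label{eq:PP}
\sum_{k\in I}\|F_k'-\tilde F_k\|_q\lesssim L\varepsilon\|g\one_{B'}\|_q .
\end{equation}
Put $\Phi(y)=(1-\frac1p\one_{B'})y^q$, which is convex in $y\ge0$. Then $\cD_I'=\frac1q\int_{B'}(qg)^q-\int(\Phi(a+P')-a^q)$. Let $\tilde\cD$ be this expression with $\tilde P$ in place of $P'$. By convexity,
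\[
\tilde\cD-\cD_I'\le\int\Phi'(a+P')(P'-\tilde P).
\]
Separating the points outside $B'$ with $P'\le\eta a$ from all others, we can write
\[
\Phi'(a+P')=qa^{q-1}+\varphi_1+\varphi_2,\qquad|\varphi_1|\lesssim\eta a^{q-1},\quad|\varphi_2|\lesssim\eta^{-q}(U+g\one_{B'})^{q-1}.
\]
The first term contributes $q\int_{B'}g\,(T-\tilde T)(a^{q-1})$, which is $\lesssim\cE_I$ by \eqref{eq:taylor} and Lemma \ref{lem:bdry}. The second contributes $\lesssim\eta\int_{B'}g\,(T+\tilde T)(a^{q-1})\lesssim\eta(\int_{B'}\gamma^q+\cB_I)\lesssim\cE_I$. The third contributes $\lesssim\cE_I$ by \eqref{eq:PP}, \eqref{eq:U} and $\eta^{-q}\varepsilon\le\eta$. Thus $\tilde\cD-\cD_I'\lesssim\cE_I$.

\emph{Step 2: Rota's dilation.} Let $(X_u)_{u\ge0}$ be a continuous process with independent increments such that $X_u$ has density $h_{u/\sqrt2}$, and let $X'$ be an independent copy. With $\mu_t(u)=\mu(u/t)/t$ put
\[
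g^u(x)=\one_{B'}(x)g(x)\mu_{t(x)}(u),\qquad N_u(z)=\int_u^\infty(h_{s/\sqrt2}*g^s)(z+X_s)\,ds .
\]
Then $\E N_u=\int_u^\infty h_s*g^s\,ds$, and in particular $\E N_0=\tilde P$. Differentiating in $u$, we get
\begin{align*}
\E\int\big((a+N_0)^q-a^q\big)&=q\int_0^\infty\E\int\big(a(z)+N_u(z)\big)^{q-1}g^u(z+X_u-X_u')\,dz\,du\\
&=q\int_0^\infty\E\int\big(a(x+X_u-X_u')+N_u(x)\big)^{q-1}g^u(x)\,dx\,du .
\end{align*}
For the second equality, note that $N_u(z)$ depends only on $z+X_u$ and on the increments of $X$ after time $u$. We substituted $x=z+X_u-X_u'$ and exchanged $X_u$ with $X_u'$.

For $x\in B'$ let $\tau$ be independent of $X,X'$, with density $\mu_{t(x)}$. Put
\[
y=a(x)+N_\tau(x),\qquad\sigma=N_0(x)-N_\tau(x),\qquad\Delta=a(x+X_\tau-X_\tau')-a(x).
\]
The point $x+X_\tau-X_\tau'$ has density $\tilde T(x,\cdot)$. Jensen's inequality for $\Phi$ and the last identity give
\[
\tilde\cD\ge\int_{B'}\E\Big(\cY(y,qg)+\frac{(y+\sigma)^q-y^q}p-qg\big((y+\Delta)^{q-1}-y^{q-1}\big)\Big)dx .
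\]
Write $\xi=|y-qg|$. By the mean value theorem,
\[
\mathcal R:=qg\big((y+\Delta)^{q-1}-y^{q-1}\big)-(q-1)(qg)^{q-1}\Delta\lesssim|\Delta|(\xi+|\Delta|)(g+\xi+|\Delta|)^{q-2}.
\]
By \eqref{eq:young}, either $\mathcal R\le\frac12\cY(y,qg)$ or $\xi\lesssim|\Delta|$. In both cases $\mathcal R-\frac12\cY(y,qg)\lesssim\Delta^2(g+|\Delta|)^{q-2}$. Also $\E\Delta=\tilde Ta-a\le(Ta-a)_++|Ta-\tilde Ta|$. So Lemma \ref{lem:bdry} and Step 1 prove the first assertion with
\[
\Sigma_I'=\int_{B'}\E\Big(\frac12\cY(y,qg)+\frac{(y+\sigma)^q-y^q}p\Big)dx .
\]
Moreover, \eqref{eq:young} and $g\le y+\xi$ imply
\begin{equation}\label{eq:sigma}
\int_{B'}\E\big(\xi^q+\sigma^q+g^{q-1}\sigma\big)\,dx\lesssim\Sigma_I' .
\end{equation}

\emph{Step 3: using the deficit.} We have
\[
\E\sigma=\int_{B'}g(z)\int_0^\infty h_u(x-z)\,\mu_{t(z)}(u)\,\mathbb P(\tau>u)\,du\,dz,\qquad\mathbb P(\tau>u)\ge c\min(1,t(x)/u).
\]
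If $\kappa(x,z)>0$, then $|x-z|\le t(x)+t(z)$, and $t(x),t(z)$ differ by a factor at most $2d$. Let $R=\max(t(x),t(z),|x-z|)$. For $R\le u\le(1+1/d)R$, \eqref{eq:gauss} gives $h_u(x-z)\gtrsim v_d^{-1}R^{-d}\gtrsim\kappa(x,z)$, and $\mu_{t(z)}(u)\mathbb P(\tau>u)\gtrsim1/R$. Hence $\E\sigma\gtrsim\int_{B'}\kappa(x,z)g(z)\,dz$. Now \eqref{eq:sigma} gives the second assertion.

On $B'\cap A_k$, with sums over $l\in I$,
\[
\psi\le|qg-a-\tilde P|+P''+\sum_l|F_l'-\tilde F_l|+\sum_{l>k}\tilde F_l .
\]
The first term is at most $\E(\xi+\sigma)$. The $q$-th powers of the next two have integrals $\lesssim\cE_I$, by $P''\lesssim V$ and \eqref{eq:PP}. In the last term write $\tilde b_{t(z)}=\int h_u\,\mu_{t(z)}(u)\,du$. The range $u\le2t(x)$ contributes at most $C\E\sigma$. In the range $u>2t(x)$ we have $u>2t(z)$, so $\mu_{t(z)}(u)\le Ct(z)u^{-2}$, and $h_u\lesssim(u/t(z))^{1/2}\beta_{t(z)}$ by \eqref{eq:gauss}. This range therefore contributes $\lesssim\sum_{l>k}\rho_{kl}^{1/2}H_l$. Taking $q$-th powers, summing over $k$ and using \eqref{eq:sigma}, we obtain the third assertion.
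\end{proof}

For the sparse part we expand to second order and use \eqref{eq:Gxy}.

\begin{lemma}\label{lem:sparse}
Let $\cP=(B\times B)\setminus(B'\times B')$. There is $\Sigma_I''\ge0$ such that
\[
\Sigma_I''-(\cD_I-\cD_I')\lesssim\cE_I,\qquad S(\cP)+\int_{B''}\psi^q\lesssim\Sigma_I''+\cE_I .
\]
\end{lemma}

\begin{proof}
Put $w=a^{q-2}$ and $Q=(a+P)^q-(a+P')^q$. Then
\[
\cD_I-\cD_I'=\int_{B''}\big(\cY(a+P,qg)+qg(a+P)^{q-1}\big)+\frac1p\int_{B'}Q-\int Q .
\]
In the first integral we use $(a+P)^{q-1}\ge a^{q-1}+(q-1)wP+P^{q-1}$. In the second we use $Q/p\ge(q-1)a^{q-1}P''$ and
\[
(1-\theta)qgw-a^{q-1}\lesssim\theta^{-q}U^{q-1}\quad\text{on }B .
\]
The latter holds because $a<(1-\theta)qg$ implies $qg\lesssim U/\theta$. In the third we use
\begin{align*}
Q-qa^{q-1}P''-q(q-1)wP''\big(P'+\tfrac12P''\big)&\lesssim P''P^2(a+P)^{q-3}\\
&\le\theta P^2(a+P)^{q-2}+\theta^{-q}P''P^{q-1},
\end{align*}
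where we distinguished whether $P\le\theta(a+P)$ or not. The errors are $\lesssim\cE_I$ by \eqref{eq:small}. The terms of first order add up to $-q\int_{B''}g\,(T(a^{q-1})-a^{q-1})$, and the integral here is $\lesssim\cB_I$ by \eqref{eq:taylor} and \eqref{eq:bdry1}. Hence
\begin{equation}\label{eq:second}
\int_{B''}\big(\cY(a+P,qg)+qgP^{q-1}\big)+q(q-1)\Omega-(\cD_I-\cD_I')\lesssim\cE_I ,
\end{equation}
where
\[
\Omega=(1-\theta)\Big(\int_{B''}gwP+\int_{B'}gwP''\Big)-\int wP''\big(P'+\tfrac12P''\big).
\]
Let $w_*=\min(w(x),w(y))$. Since $\cP$ is symmetric, the definition of $G$ gives
\[
2\Omega\ge\iint_\cP g(x)g(y)\Big((1-\theta)w_*G(x,y)-\int T(x,z)T(y,z)\big(w(z)-(1-\theta)w_*\big)dz\Big)dx\,dy .
\]
Either $a(x)\ge(1-\theta)a(z)$, or $a(z)\le\theta^{-1}(a(z)-a(x))$, and the same is true for $y$. So for $x\in A_k$ and $y\in A_l$, \eqref{eq:osc} yields
\[
w(z)-(1-\theta)w_*\lesssim\theta w(z)+\theta^{-q}\Lambda_k(x,z)^q\Lambda_l(y,z)^qU(z)^{q-2}.
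\]
One of $x,y$ lies in $B''$. The subtracted triple integral is therefore $\lesssim\theta\int wP^2+\theta^{-q}\int U^{q-1}V\lesssim\cE_I$. Together with \eqref{eq:second} and $G\ge0$, this proves the first assertion with
\[
\Sigma_I''=\int_{B''}\big(\cY(a+P,qg)+qgP^{q-1}\big)+\iint_\cP w_*G(x,y)g(x)g(y)\,dx\,dy\ge0 .
\]

On $B$ we have $\psi\le|qg-a-P|+P$ and $P\le qg+|qg-a-P|$. So $\int_{B''}\psi^q\lesssim\Sigma_I''$ by \eqref{eq:young}. Now let $(x,y)\in\cP$. If $a\ge g$ at both points, then $\kappa(x,y)\min(g(x),g(y))^q\le w_*G(x,y)g(x)g(y)$. Otherwise, say, $a(x)<g(x)$. Then $x\in B'$, $y\in B''$ and $g(x)\lesssim U(x)$. Since $\kappa(x,y)\lesssim\beta_{t(y)}(x-y)$, such pairs contribute $\lesssim\int U^{q-1}V\lesssim\cE_I$ to $S(\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\Sigma=\sum_I(\Sigma_I'+\Sigma_I'')$ and $\cE=\sum_I\cE_I$, and suppose that $\cD<0$. Lemmas \ref{lem:dense} and \ref{lem:sparse} give $\Sigma-\cD\lesssim\cE$. Hence $\Sigma\lesssim\cE$ and $\cE>0$.

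Pairs of points from different blocks contribute $\lesssim\sum_I\cB_I$ to $S$, because $\kappa$ vanishes on $A_k\times A_l$ unless $\rho_{kl}\ge1/d$. The two lemmas thus give $S\lesssim\cE$. Together with Lemma \ref{lem:apriori} they also give $Y\lesssim\cE+S\lesssim\cE$. On the other hand, by Lemma \ref{lem:apriori}, \eqref{eq:offset} and \eqref{eq:split},
\[
\cE\lesssim\big(L^{-1}+L^q\theta+L^q\theta^{-2q^2}\delta+L^{3q}\delta^{-2}\eta\big)(S+Y).
\]
In particular $S+Y>0$. So for some $K=\exp((q\log d)^C)$ independent of $L,\theta,\delta$,
\[
1\le K\big(L^{-1}+L^q\theta+L^q\theta^{-2q^2}\delta+L^{3q}\delta^{-2}\eta\big).
\]
Take $L=\lceil8K\rceil$, $\theta=(8KL^q)^{-1}$ and $\delta=\theta^{2q^2+1}$. Each of the first three terms on the right then contributes at most $1/8$. Moreover, $KL^{3q}\delta^{-2}\le\exp((q\log d)^{C'})$ with a universal $C'$, while $\eta=\exp(-d^{1/7}/(8q^3))$. If $d\ge q^{C_0}$ and $C_0$ is large, then $\delta\ge e^{-\sqrt d}$, as Lemma \ref{lem:split} requires, and the last term also contributes at most $1/8$. This contradiction shows that $\cD\ge0$.
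\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:low}}

We exploit the logarithmic singularity of $b$ on the unit sphere. This singularity is also behind the failure of the weak $L^1$ analogue of \eqref{eq:MV}, see \cite{MV} and \cite{CLSY}.

Let $f$ be the indicator of the unit ball and let $|x|=R\ge2d$. If $||z|-1|\le1/R$, then \eqref{eq:b} gives
\[
b(z)\ge c\,c_d^2v_d\sum_{d\le n\le R}\frac{\sqrt d}n\ge\frac{c}{v_d\sqrt d}\log\frac R{2d}.
\]
Hence $M^*f(x)\ge M^Rf(x)\ge cd^{-1/2}R^{-d}\log(R/2d)$. In polar coordinates,
\[
\frac{\|M^*f\|_p^p}{\|f\|_p^p}\ge\frac{c^p\,d}{d^{p/2}}\int_{2d}^\infty R^{-d(p-1)}\log^p\frac R{2d}\,\frac{dR}R=\frac{c^p\,\Gamma(p+1)\,(2d)^{-d(p-1)}}{d^{3p/2}(p-1)^{p+1}} .
\]
For $p-1\le d^{-3/2}$ we have $(2d)^{-d(p-1)}\ge c$ and $(p-1)^{-1-1/p}\ge c(p-1)^{-2}$. Since $C_{p,d}=\|M^*\|_{p\to p}$, taking $p$-th roots proves Theorem \ref{thm:low}.

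\end{document}
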